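\documentclass[fleqn,12pt,twoside]{article}
\usepackage{amsmath,amssymb}

\def\J{J/\psi}
\def\NJ{N_{\J}}
\def\Nccbar{N_{c\bar c}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Quarkonium Formation beyond the Rate Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The formation of $\J$ from many charm pairs is treated without assuming that
the quarks are uncorrelated or that their supply is undepleted. For general
classical transport with pairwise capture, the yield is proved to be a linear
plus a quadratic term in the mean charm number, with two-body coefficients and
an explicit remainder. For kinetic formation with finite charm mobility, both
coefficients follow from one linear integral equation. The relative error is
then of the order of the $\J$ to charm ratio however fast the reactions are,
provided the equilibrium constant is well below the capture volume. The result
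needs no canonical correction factor or assumed correlation volume. It shows
that the usual rate equation overestimates the quadratic term whenever the
equilibrium yield grows with time.
\end{abstract}

\section{GENERIC BOUNDS FOR ARBITRARY $\Nccbar$}

A central heavy ion collision at RHIC or LHC contains many charm pairs, so a
$\J$ can be assembled from a quark and an antiquark of different origin.
Thews \cite{thews} argued that the yield should be proportional to
$\mu(\mu+1)$, where $\mu=\av{\Nccbar}$, and found quadratic growth in both the
statistical \cite{bms,gksg} and the kinetic \cite{tsr} model. The kinetic
result is
\begin{equation}
\NJ(\tau_f)=\NJ(0)\,S_0(0)+\Nccbar^2\int_0^{\tau_f}\frac{\lambda_F}{V}\,S_0(t)\,dt,
\qquad S_0(t)=e^{-\int_t^{\tau_f}\Gamma\,dt'}.
\label{rate}
\end{equation}
Here $\lambda_F$ is the formation reactivity, $\Gamma$ the breakup rate and $V$
the volume. Time runs from pair creation to hadronization at $\tau_f$.

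Current calculations have much better rates \cite{rrtf}, but largely retain this
structure. Its recent derivation from a Lindblad equation \cite{armesto} assumes
molecular chaos and rare recombination. The coupled transport of Ref.~\cite{fu}
multiplies one-body distributions. It accounts for pair correlations through a
canonical factor, a parametrized correlation volume, and a rule for switching
ensembles. Varying that rule alone changes the regenerated yield by 10--20\% at
intermediate centrality. Correlations have also been studied numerically
\cite{young,zhao,yao,oei}, but we know of no bound on the error of the quadratic
law. We give a general bound here, and much sharper ones for the two models in
the following sections. The main result is Equation~(\ref{main}), which replaces
Equation~(\ref{rate}).

Consider a Poisson number of independent initial pairs, with mean $\mu$. The
two members of a pair may be correlated in any way, and are born bound with
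probability $b$. Between reactions all particles follow independent Markov
processes in a given medium. A free quark in state $x$ and a free antiquark in
state $y$ are captured at a rate $f_t(x,y)$. Bound states may change species or
break up. All reaction rates are bounded. Each bound state present at $\tau_f$
counts toward $\NJ$ with a weight between 0 and 1, which allows for acceptance
and feed-down.

Let $P_1$ be the yield from one isolated initial pair. Let $P_2$ be the yield
from an isolated quark and antiquark taken from two independent unbound pairs.
Both include any number of breakups and recaptures. Two one-body quantities
will control the error.
\begin{itemize}
\item $\gamma(t)$ bounds the capture rate of a test quark or antiquark, in any
state, on the mean density of free opposite charges. We require this for the
actual density, for the density without captures between different pairs, and
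for the density without any captures. In a uniform fireball, charm conservation
allows the choice $\gamma=\mu\max(\sigma_Fv_{\rm rel})/V$ in all three cases.
\item $g(t)$ bounds the mean capture rate of a test particle on one nonreacting
member of an unbound initial pair, given the initial state of the other member.
It is small if formation begins after the partners have separated.
\end{itemize}
Put $\eta(t)=\int_0^t\gamma$ and $\delta(t)=b+\int_0^tg$, and let $\eta,\delta$
denote the final values. Then
\begin{align}
\av{\NJ}&\ \ge\ e^{-2\eta}\mu P_1+e^{-4\eta-3\delta}(1-b)^2\mu^2P_2,
\nonumber\\
\av{\NJ}&\ \le\ \mu P_1+(1-b)^2\mu^2P_2+6\mu\eta(\eta+\delta).
\label{generic}
\end{align}
The charm number may be arbitrarily large. What must be small is the number of
captures per quark.

To derive Equation~(\ref{generic}) we use dynamical clusters, an idea from the
kinetic theory of gases (see Ref.~\cite{bgss} and references therein). Divide
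the particles into two groups. On histories in which no capture has joined the
groups by time $t$, the probability law is the product of the laws of the two
isolated groups times $e^{-U}$. Here $U$ is the time integral of $f$, summed
over free combinations with one member in each group. The rate of joining is
obtained by inserting a factor $dU/dt$. For Poisson pairs, a sum over all
groups of $k$ pairs equals $\mu^k/k!$ times an average in which the second group
is an independent copy of the whole event. This is the Mecke formula \cite{last}.

Call a maximal set of initial pairs connected by captures a \emph{family}. Let
$y_k$ be $\mu^k/k!$ times the yield of $k$ isolated pairs, counting only
histories in which they become connected. The actual yield from families of
size $k$ is the same average with $e^{-U}$ inserted. For a given history of the
family, the mean of $U$ is at most $2k\eta$. By Jensen's inequality this yield
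lies between $e^{-2k\eta}y_k$ and $y_k$. Clearly $y_1=\mu P_1$.

Next we count the pairs in families of size three or more, using $e^{-U}\le1$.
Single pairs join other families at a total rate at most $2\mu\gamma$, so on
average at most $2\mu\eta(t)$ pairs are no longer single. Each contains two
particles, so single pairs join them at a rate at most $4\mu\eta(t)\gamma$. The
connected histories of two isolated pairs have total weight at most
$\mu\eta(t)$, including the factor $\mu^2/2$. Each joins another family at a
rate at most $4\gamma$ and brings two pairs with it. The required count is
therefore at most
\begin{equation}
\int_0^{\tau_f}(4+8)\,\mu\,\eta(t)\,\gamma(t)\,dt=6\mu\eta^2.
\label{large}
\end{equation}
Since $k$ pairs hold at most $k$ bound states, this also bounds the yield from
these families.

It remains to reduce $y_2$ to a two-body problem. Call a quark--antiquark
combination a \emph{bond} once it has been bound. In a connected history with
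only one bond, both pairs start unbound and there are two choices for the bond.
Take its two particles as one group and the other two as separate groups. These
histories contribute $(1-b)^2\mu^2$ times the average defining $P_2$, with a
factor $e^{-U}$ for the other three combinations. Each of the three contains a
nonreacting particle, so the conditional mean of $U$ is at most $3\delta$. The
contribution thus lies between $e^{-3\delta}$ and 1 times $(1-b)^2\mu^2P_2$.

Histories with more bonds arise in two ways. If a pair was bound before the
connection was made, the weight is at most $\int2\mu\,\delta(t)\gamma\,dt$.
Otherwise the connecting bond came first and a second followed, with weight at
most $\int3\mu\,\eta(t)g\,dt$. The sum is at most $3\mu\eta\delta$, and each
history yields at most two $\J$. Together with Equation~(\ref{large}), this
proves Equation~(\ref{generic}).

The order of the remainder cannot be improved. Take $b=0$, no breakup, and a
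capture rate independent of $x$ and $y$, so that $\eta=\mu\delta$. With $N$
pairs the yield is $N^2\delta-\frac12N^2(2N-1)\delta^2+O(\delta^3)$, while
$P_1=P_2=1-e^{-\delta}$. The Poisson average differs from $\mu P_1+\mu^2P_2$ by
$-\mu\eta(\eta+2\delta)$ at second order. However, Equation~(\ref{generic})
loses its force for rapid reactions, where $\eta$ is large although few quarks
are bound at any instant. We now turn to that regime.

\section{LOCAL STATISTICAL HADRONIZATION}

In this model the charm present at hadronization is shared among hadrons with
thermal weights \cite{bms}. We apply it event by event to one cell of the
fireball, containing $n$ quarks and $\bar n$ antiquarks. Both numbers have mean
$\nu$. Let $q$ be the probability that the partner of a quark in the cell is
also in the cell. Poisson pair production gives
\begin{equation}
\av{n\bar n}=\nu^2+q\nu,\qquad
\av{n\bar n(\bar n-1)}=\av{n\bar n(n-1)}=\nu^3+2q\nu^2 .
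\label{moments}
\end{equation}
We neglect multiply charmed hadrons. The weight of $m$ hidden charm states is
then proportional to $\kappa^m/[m!\,(n-m)!\,(\bar n-m)!]$, where
$\kappa=N_{hidden}/(N_{open}/2)^2$ is formed from the grand canonical numbers in
the cell. The ratio of successive weights gives the exact relation
\begin{equation}
\av m=\kappa\av{(n-m)(\bar n-m)}=\kappa\av{n\bar n-m-B},
\qquad B=m(n+\bar n-m-1).
\label{balance}
\end{equation}
Here $B$ counts the \emph{blocked} combinations: a quark and an antiquark which
share a cell, at least one of them being bound to a third particle.

We have $0\le B\le m(n+\bar n-2)$. Equation~(\ref{balance}) also holds at fixed
$n$ and $\bar n$, so the conditional mean of $m$ is at most $\kappa n\bar n$.
Equation~(\ref{moments}) then gives
\begin{equation}
\av m=\frac{\kappa}{1+\kappa}\,(q\nu+\theta\nu^2),\qquad
1-2\kappa(\nu+2q)\le\theta\le1 .
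\label{stat}
\end{equation}
The lower limit is exact to first order in $\kappa$, where only $m\le1$
contributes.

The leading term for $q=1$ is due to Gorenstein et al.\ \cite{gksg}, and finite
rapidity windows were treated in Refs.~\cite{thews,kostyuk}. The usual canonical
prescription instead sets $\av m=\kappa z^2$ with
$\nu\simeq zI_1(2z)/I_0(2z)$. This gives $z^2=\nu+O(\nu^2)$ at small $\nu$ and
$z^2=\nu^2+\nu/2+O(1)$ at large $\nu$. It therefore ties $q$ to the charm
number, although $q$ is determined by how far the partners have moved.

The correction in Equation~(\ref{stat}) is of the order of the fraction of
quarks which are bound. We show next that this remains true far from chemical
equilibrium.

\section{KINETIC FORMATION WITH FINITE MOBILITY}

We extend the model of Refs.~\cite{thews,tsr} by dividing the fireball into $M$
comoving cells of volume $\Omega=V/M$. A cell represents the range over which
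capture can occur. Free quarks, free antiquarks and $\J$ all hop from cell $w$
to cell $w'$ at the same rate $r_t(w,w')$. Each free combination within a cell
binds at the rate $a=\lambda_F/\Omega$, and each $\J$ breaks up within its cell
at the rate $\Gamma$. The rates are arbitrary bounded functions of time. We
write $\lambda_F=K\Gamma$, where the equilibrium constant $K$ is a volume. Pairs
are produced as in Section~1, with both members in one cell. We call the medium
uniform if the cells form a periodic lattice on which the rates and the
production probability are translation invariant.

Let $p_{st}(w,z)$ be the probability for one particle to go from $w$ at time $s$
to $z$ at time $t$. In a uniform medium, $G(s,t)=\sum_zp_{st}(w,z)^2$ is the
probability that two nonreacting particles which share a cell at $s$ also share
one at $t$. Define $R$ by the linear equation
\begin{equation}
R(s,t)=1-\int_s^t\left[\Gamma(s')+a(s')\,G(s,s')\right]R(s',t)\,ds' .
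\label{volterra}
\end{equation}
The two-body coefficients at time $t$ are
\begin{equation}
P_1(t)=b\,R(0,t)+\int_0^t\frac{\lambda_F}{V_c}\,R(s,t)\,ds,\qquad
P_2(t)=\int_0^t\frac{\lambda_F}{V}\,R(s,t)\,ds,
\label{coeff}
\end{equation}
where $V_c(s)=\Omega(s)/G(0,s)$ plays the role of a correlation volume. The
exact many-pair yield satisfies
\begin{equation}
\boxed{\ \av{\NJ}=\mu P_1(\tau_f)+\theta\,\mu^2P_2(\tau_f),\qquad
1-\frac{2\xi}{1-\chi}\le\theta\le1\ }
\label{main}
\end{equation}
with
\begin{align}
\xi&=\sup_{t\le\tau_f}\,[\mu P_2(t)+2P_1(t)],\nonumber\\
\chi&=\sup_{t\le\tau_f}\int_0^ta(s)\,R(s,t)\sqrt{G(s,t)}\,ds
\ \le\ \sup_{t\le\tau_f}\frac K\Omega .
\label{small}
\end{align}
The lower limit on $\theta$ requires $\chi<1$. The upper limit always holds.
The factor $(1-b)^2$ of Section~1 is now part of $\theta$. The derivation has
four steps. In the first three, $a$ and $\Gamma$ may also depend on the cell,
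and uniformity is used only where stated.

\emph{The isolated pair.} Fix a final time $t$ and a weight $\varphi(z)\ge0$ for
a $\J$ found in cell $z$ at that time. Let $S_s(w)$ be the expected final weight
of an isolated pair which is bound in $w$ at time $s$. Let $h_s(w,y)$ be the same
for a free pair in cells $w$ and $y$. The gain from a capture is
$R_s(w)=S_s(w)-h_s(w,w)$. With
$LF(w)=\sum_{w'}r_s(w,w')[F(w')-F(w)]$, the backward equations are
\begin{equation}
-\partial_sS=LS-\Gamma R,\qquad
-\partial_sh=(L_w+L_y)h+\delta_{wy}\,aR,
\label{backward}
\end{equation}
with $S_t=\varphi$ and $h_t=0$. The second has the solution
\begin{equation}
h_s(w,y)=\int_s^tds'\sum_zp_{ss'}(w,z)\,p_{ss'}(y,z)\,(aR)_{s'}(z).
\label{h}
\end{equation}
Subtracting the second equation at $y=w$ from the first gives
\begin{align}
-\partial_sR&=(L-a-\Gamma)R+Q,\nonumber\\
Q_s(w)&=\sum_{w'}r_s(w,w')\,[h_s(w',w')-2h_s(w,w')+h_s(w,w)]\nonumber\\
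&=\sum_{w'}r_s(w,w')\int_s^tds'\sum_z
[p_{ss'}(w',z)-p_{ss'}(w,z)]^2\,(aR)_{s'}(z).
\label{positive}
\end{align}
The operator $L-a-\Gamma$ propagates nonnegative functions into nonnegative
functions, and the kernel of $Q$ is nonnegative. Iteration in $Q$ from
$R_t=\varphi$ gives a convergent Volterra series with nonnegative terms. Hence
$R\ge0$: a capture never lowers the expected final weight.

For a uniform medium and $\varphi=1$, we have $S_s=1-\int_s^t\Gamma R\,ds'$ and
$h_s(w,w)=\int_s^taGR\,ds'$. Their difference is Equation~(\ref{volterra}). The
linear coefficient is $P_1=bS_{s=0}+(1-b)h_0(w,w)$, and $P_2$ is the average of
$h_0(w,y)$ over both cells. Uniformity implies $\sum_wp_{ss'}(w,z)=1$, so
Equation~(\ref{coeff}) follows from Equation~(\ref{h}). Since
$\partial_sS=\Gamma R\ge0$, we may also write
\begin{equation}
P_2(t)=\int_0^t\frac KV\,dS_s\ \le\ \sup_{s\le t}\frac KV .
\label{survival}
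\end{equation}
With $G\le1$ this gives $\chi\le\sup MP_2\le\sup K/\Omega$, as stated in
Equation~(\ref{small}).

\emph{The upper limit.} Return to the full event and select a quark $i$ and an
antiquark $j$. Let $H_s^{ij}$ equal $S_s$ if they are bound to each other and
$h_s$ otherwise, evaluated at their current cells. Binding to a third particle
does not change a hopping rate. The two particles therefore have exactly the
transition rates of an isolated pair, except that capture is absent while they
are blocked. By Equation~(\ref{backward}), the expected rate of change of
$H_s^{ij}$ is $-aR$ when they are blocked and zero otherwise. Summing over $i$
and $j$, with $t=\tau_f$ and $\varphi=1$, gives the identity
\begin{equation}
\av{\NJ}=\mu P_1+\mu^2P_2-\int_0^{\tau_f}ds\sum_w(aR)_s(w)\,\av{B_s(w)},
\label{identity}
\end{equation}
where $B_s(w)$ is the number of blocked combinations in cell $w$. Since
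$R\ge0$, we have $\theta\le1$. This holds for any production profile and any
flow or temperature field.

\emph{The three-body correlation.} Let $C_t(u,u')$ be the mean number of ordered
pairs $(j,k)$ of distinct antiquarks with $j$ bound in cell $u$ and $k$, bound or
free, in cell $u'$. By charge symmetry, $\av{B_t(u)}\le2C_t(u,u)$. Now choose
$\varphi(z)=\delta_{zu}$. Then $C_t(u,u')$ is the value at $s=t$ of
\begin{equation}
F_s=\Big\langle\sum_i\sum_{j\ne k}H_s^{ij}\;p_{st}(y_k,u')\Big\rangle,
\end{equation}
where $y_k$ is the cell of $k$ at time $s$.

The first factor has a nonpositive expected rate of change, and the second has
zero expected rate of change. Their product can therefore grow on average only
through transitions which change both at once. The only such transition is the
hop of a $\J$ made of $i$ and $k$. The mean number of triples with this $\J$ in
$w$ and with $j$ in $y$ is again $C_s(w,y)$. Thus
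\begin{align}
C_t(u,u')\le F_0+\int_0^tds\sum_{w,w',y}&C_s(w,y)\,r_s(w,w')\,
|h_s(w',y)-h_s(w,y)|\nonumber\\
&\times|p_{st}(w',u')-p_{st}(w,u')| .
\label{closed}
\end{align}
Four-body correlations enter only through blocking, which has a definite sign.
The hierarchy has closed as an inequality, with no factorization assumption.

\emph{The lower limit.} Take a uniform medium and put $\nu=\mu/M$. For the
present $\varphi$, translation invariance gives $\sum_zR_s(z)=R(s,t)$. There are
three contributions to $F_0$. If $i,j,k$ come from three different initial
pairs, we obtain $\nu^2\mu P_2(t)$. If $i$ and $j$ are partners, we obtain
$\nu^2P_1(t)$. If $i$ and $k$ are partners, Equation~(\ref{h}) gives
\begin{align}
\nu^2\int_0^tds\sum_z(aR)_s(z)\sum_wp_{0s}(w,z)\,p_{0t}(w,u')
&\le\nu^2\int_0^ta\,R(s,t)\,G(0,s)\,ds\nonumber\\
&\le\nu^2P_1(t).
\end{align}
Here we wrote $p_{0t}=p_{0s}p_{st}$ and used the Schwarz inequality
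$\sum_wp_{0s}(w,z)p_{0s}(w,z')\le G(0,s)$. Altogether $F_0\le\nu^2\xi$.

To bound the integral in Equation~(\ref{closed}), let $e_s(w)$ be any solution
of $-\partial_se=Le$. Differentiating $\sum_we_s(w)^2$ and using translation
invariance gives the standard energy estimate
\begin{equation}
\int_0^{s'}ds\sum_{w,w'}r_s(w,w')[e_s(w')-e_s(w)]^2
=\sum_w[e_{s'}(w)^2-e_0(w)^2]\le\sum_we_{s'}(w)^2 .
\label{energy}
\end{equation}
The right side is 1 for $e_s=p_{ss'}(\cdot,z)$, and $G(s',t)$ for
$e_s=p_{st}(\cdot,u')$.

Let $C^*$ be the supremum of $C$ over cells and times. It is finite, because
$C\le\nu^2$. In Equation~(\ref{closed}) replace $C_s$ by $C^*$, insert
Equation~(\ref{h}), and sum over $y$. The integral is at most
\begin{align}
C^*\int_0^tds'\sum_z(aR)_{s'}(z)\int_0^{s'}ds\sum_{w,w'}&r_s(w,w')\,
|p_{ss'}(w',z)-p_{ss'}(w,z)|\nonumber\\
&\times|p_{st}(w',u')-p_{st}(w,u')| .
\end{align}
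By the Schwarz inequality and Equation~(\ref{energy}), the inner integral is at
most $\sqrt{G(s',t)}$. Hence $C^*\le\nu^2\xi+\chi C^*$, and for $\chi<1$
\begin{equation}
\av{B_s(w)}\le\frac{2\xi}{1-\chi}\,\nu^2 .
\end{equation}
We insert this into Equation~(\ref{identity}) and use
$M\nu^2\int aR\,ds=\mu^2P_2$. This completes the proof of
Equation~(\ref{main}).

The essential point is that the error depends on how many quarks are bound, and
not on how often they have reacted. If the $\J$ per pair, $P_1+\mu P_2$, never
exceeds 1\% during the evolution, then $1-\theta\le0.04/(1-\chi)$. This holds
equally for $\mu\ll1$ and $\mu\gg1$, so no switch between ensembles is needed.
The coefficient $2\xi$ is optimal. For $M=1$, $b=0$ and constant rates, the
long-time limit is Equation~(\ref{stat}) with $q=1$ and $\kappa=K/V$, which
attains the bound to first order in $\kappa$.

The formulas of Ref.~\cite{thews} are special cases. For $b=0$ and one cell,
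Equation~(\ref{main}) reads $\mu(\theta\mu+1)P_2$. For $M$ rapidity intervals
with no hopping, it reads $\mu(\theta\mu+M)P_2$. Equation~(\ref{rate}) results
from setting $\theta=1$ and dropping $G$ everywhere, so that $R$ becomes $S_0$.

Dropping $G$ changes the quadratic coefficient itself. Let $\beta$ be the
integral in Equation~(\ref{rate}), so that $\beta=\int(K/V)\,dS_0$. For final
time $\tau_f$, let $\Delta(s)\ge0$ be the probability that an isolated $\J$
present at time $s$ breaks up and is nevertheless bound at the end. Then
$S_s=S_0(s)+\Delta(s)$, and integrating Equation~(\ref{survival}) by parts gives
\begin{equation}
\beta-P_2=\frac{K(0)}{V(0)}\,\Delta(0)+\int_0^{\tau_f}\Delta\;d\Big(\frac KV\Big).
\label{order}
\end{equation}
Whenever $K/V$ grows with time, we therefore have
\begin{equation}
\theta P_2\le P_2\le\beta\le K(\tau_f)/V(\tau_f).
\end{equation}
The exact quadratic term lies below that of the rate equation, which lies below
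the final equilibrium value. For a nonrelativistic state with fixed masses and
binding energy $E_B$, and with $VT^3$ constant, $K/V\propto T^{3/2}e^{E_B/T}$.
This grows on cooling when $E_B>3T/2$. The difference in
Equation~(\ref{order}) does not depend on $\mu$, so it persists however dilute
the charm is.

To see its size, take constant rates on a large cubic lattice of spacing $\ell$,
with hopping rate $D_s/\ell^2$ to each neighbor. The Laplace transform of
Equation~(\ref{volterra}) in $t-s$ is
$\hat R(\omega)=[\Gamma+\omega+\omega a\hat G(\omega)]^{-1}$. The relative
coordinate jumps at the rate $12D_s/\ell^2$, and on the infinite lattice it
visits its starting point $1.516$ times on average \cite{watson}. Thus
$\hat G(0)=0.126\,\ell^2/D_s$, and the relaxation time of the quadratic
coefficient is
\begin{equation}
\int_0^\infty\Big[1-\frac{P_2(t)}{P_2(\infty)}\Big]dt
=\frac{1+a\hat G(0)}{\Gamma}=\frac1\Gamma+0.126\,\frac K{D_s\ell}.
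\label{relax}
\end{equation}
The rate equation keeps only the first term. For the illustrative values
$K=3$~fm$^3$, $D_s=0.3$~fm and $\ell=2$~fm, we have $\chi\le3/8$, and the second
term is $0.63$~fm/$c$. It doubles the relaxation time at
$\Gamma\approx300$~MeV, and no increase of the width removes it.

The addition of a reaction time and a diffusion time is familiar in chemical
physics \cite{collins}. So are memory equations like
Equation~(\ref{volterra}), and relations between association and single-pair
survival in a static medium \cite{lee,agmon}. What is new here is the two-sided
many-pair bound, for correlated production and arbitrary time-dependent rates,
together with its consequences for quarkonium.

\section{SUMMARY}

The quadratic growth of quarkonium formation with charm number has been derived
from the many-pair dynamics, with explicit errors. For general classical
transport the error is controlled by the number of captures per quark. For
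statistical hadronization, and for kinetic formation with finite mobility, it is
controlled by the fraction of quarks which are bound. The linear term then
follows from the actual separation of the partners. The quadratic term is fixed
by the survival probability of a single $\J$, provided that recapture of its own
constituents is included.

The sharp kinetic bound assumes one bound species, momentum-averaged
reactivities, and equal mobility for bound and free charm. Its lower limit also
requires a uniform medium and $\chi<1$. Equation~(\ref{generic}) is free of
these restrictions, but is weaker. Neither result covers forces between unbound
quarks or quantum coherence among several pairs, and no comparison with data has
been attempted. Within these limits, a fireball calculation can replace the
exponential suppression factor by the solution of Equation~(\ref{volterra}). The
additional inputs are the charm diffusion coefficient and the capture range, and
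the same solution supplies the error bound.

\end{document}
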